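# Circulant binary embeddings beyond the square-root barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the circulant binary embedding $x\mapsto\operatorname{sgn}(R_IC_gD_\varepsilon x)$ with randomly chosen rows. We prove that it embeds any $N$ points of $S^{n-1}$ into the Hamming cube with error $\delta$ and the optimal number $O(\delta^{-2}\log N)$ of bits whenever $\log N\lesssim\delta^2n/\log^6n$. It needs no preconditioning, dithering, median decoding or assumption on the data. For an arbitrary fixed set of rows, the same holds with a polylogarithmic factor more bits. We also prove the variance conjecture of Dirksen and Stollenwerk, and the $\ell_1/\ell_2$ restricted isometry property of partial Gaussian circulant matrices up to nearly linear sparsity.

## 1. Introduction

Index coordinates by $\mathbb Z_n$, where $n\ge3$. Let $g\in\mathbb R^n$ be standard Gaussian and let $C_gx=x*g$ be cyclic convolution. (The convention of [DS] differs by a reflection of $g$, which does not change the law.) Let $D_\varepsilon$ be an independent diagonal matrix of random signs, and let $R_I$ restrict to a set $I$ of $m$ coordinates. Put
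$$A=R_IC_gD_\varepsilon,\qquad f_A(x)=\operatorname{sgn}(Ax),\qquad d(x,y)=\tfrac1\pi\arccos\langle x,y\rangle .$$
The map $f_A$, introduced in [YKGC], can be evaluated in time $O(n\log n)$. It is a *$\delta$-embedding* of $\mathcal D\subset S^{n-1}$ if
$$|d_H(f_A(x),f_A(y))-d(x,y)|\le\delta\qquad\text{for all }x,y\in\mathcal D,$$
where $d_H$ is the normalized Hamming distance. For $N$ points and failure probability $\eta$, a dense Gaussian matrix needs $O(\delta^{-2}\log(N/\eta))$ rows. This order is optimal for oblivious embeddings [YCP].

### Previous results

In this comparison $\eta$ is constant.

- **Circulant maps on well-spread data.** Yu et al. [YBKGC] analysed $f_A$ under well-spreadness assumptions. Oymak [O] added a Hadamard preconditioner and obtained $m\asymp\delta^{-3}\log N$ for $\log N\lesssim\delta^2n^{1/3}/\log n$. Kim, Kim and Choi [KKC] reached $m\asymp\delta^{-2}\log N$ under additional assumptions.
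- **Median decoding.** Dirksen and Stollenwerk [DS], repairing [YCP], obtained $m\asymp\delta^{-2}\log N$ in time essentially $n\log n$ when $\log N\lesssim\delta\sqrt{n/\log(1/\delta)}$ and $n\gtrsim\delta^{-6}$. They use a Johnson–Lindenstrauss transform, about $\log N$ independent circulant blocks, and a median in place of $d_H$. Their key estimate is $\operatorname{Var}d_H\lesssim1/m+1/\sqrt n$ for random $I$, and they conjectured that $1/\sqrt n$ can be removed. For $I=\{1,\dots,m\}$ they obtained $1/\sqrt m$.
- **Recent fast sign sketches.** Smola [S] obtained $m\asymp\delta^{-2}\log N$ with the Hamming distance in time $O(n\log n+\delta^{-3}\log(nN)\log N)$. Korakitis and Nakos [KN] treat the variant in which only one of the two vectors is quantized, with either $m$ quadratic in $\log N$ or an upper restriction on $m$.
- **Dithering.** Dirksen, Mendelson and Stollenwerk [DMS] reach $\log N\le\delta^2n/\operatorname{polylog}n$ for a different map and metric. They use two circulant matrices, two sign matrices and random thresholds, and approximate Euclidean distances. Their theorem loses logarithmic factors in $m$. They remark, omitting the details, that random rows remove this loss.

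To my knowledge, every previous guarantee for the angular distance with optimal $m$ and time $O(n\log n)$ stops at about $\log N=\sqrt n$. For $f_A$ itself, I know of no optimal guarantee for arbitrary data.

### New results

Throughout, $C,C_0,C_1,\dots$ are absolute constants, $\delta\in(0,1)$, $\eta\in(0,\frac12]$, and
$$L=\log n,\qquad \Gamma=L^4\big(L^2+\log(1/\eta)\big).$$

**Theorem 1.** Let $\mathcal D\subset S^{n-1}$ be any set of $N$ points. In each of the following cases, $f_A$ is a $\delta$-embedding of $\mathcal D$ with probability at least $1-\eta$.

(a) $I$ is any fixed set of size $m\ge C\Gamma\delta^{-2}\log(N/\eta)$.

(b) $I$ is an independent, uniformly random set of size $m$, and
$$m\ge\delta^{-2}\log(2N^2/\eta),\qquad n\ge C\Gamma\delta^{-2}\log(N/\eta).$$

For constant $\eta$, part (b) covers $\log N\lesssim\delta^2n/\log^6n$. Up to logarithms this is the square of the range in [DS], and it is the whole range in which a matrix with $n$ rows can supply $\delta^{-2}\log N$ bits. For larger $N$, pad the data with zeros to dimension $Cm\log^6(2m)$. Thus for *all* $n,N,\delta$ we get a $\delta$-embedding with $m=O(\delta^{-2}\log N)$ bits in time $O(n\log n+m\log^7m)$.

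**Theorem 2.** Let $B=R_IC_g$, where $I$ is any fixed set of size $m\ge C\Gamma\delta^{-2}s$. With probability at least $1-\eta$, the map $f_B$ is a $\delta$-embedding of the set of all $s$-sparse unit vectors, and
$$\Big|\sqrt{\tfrac\pi2}\,\tfrac1m\|Bx\|_1-\|x\|_2\Big|\le\delta\|x\|_2\qquad\text{for all $s$-sparse }x.\tag{1}$$

Dirksen, Jung and Rauhut [DJR] proved (1) for random $I$ and $s\lesssim\delta\sqrt{n/\log n}$, with fewer logarithmic factors in $m$, and applied it to one-bit compressed sensing. They expected the restriction on $s$ to be an artefact of their proof. Theorem 2 confirms this.

**Theorem 3.** For every $I$ of size $m$ and all $x,y\in S^{n-1}$, with $\theta=d(x,y)$,
$$\operatorname{Var}d_H(f_A(x),f_A(y))\le\frac{5\,\theta(1-\theta)}m .$$

This proves the conjecture of [DS], even for deterministic $I$. The bound is five times the variance for a dense Gaussian matrix.

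I do not claim that the powers of $L$ in $\Gamma$ are optimal. Section 6 shows that one factor $L$ is necessary in Theorem 1(a), and that the product $\log N\cdot\log(1/\eta)$ is necessary in the condition on $n$.

### The method

A single pair of points can fail with probability $2^{-3\sqrt n}$ (Section 6). So a plain union bound over pairs cannot prove Theorem 1. The obstruction comes from vectors whose Fourier transform is concentrated on few frequencies.

We reveal the Fourier coefficients of $g$ gradually, on a schedule adapted to the pair, starting with the frequencies of highest leverage. The unrevealed part of $g$ smooths the sign function. A step at leverage $K$ fluctuates by about $\sqrt{K/m}$, while the logarithm of the number of possible such steps is proportional to $1/K$. These effects cancel.

Several ingredients have precedents. Chaining in the Fourier sup norm, with Maurey's entropy bound, comes from the linear theory [RV, KMR]. The principle that random signs make finite sets behave like sparse vectors is from [KW]. Encoding level sets by coarse approximations appears in [B, HR]. Repeatedly down-weighting rows of high leverage appears in [CLMMPS].

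## 2. Notation and standard tools

We write $|\cdot|$ for the Euclidean or Frobenius norm and $\|\cdot\|$ for the operator norm. Let $\hat x(k)=\sum_jx_je^{-2\pi\mathrm ijk/n}$. For a real $n\times2$ matrix $X$, the Fourier transform and convolution act on columns, so $\hat X(k)\in\mathbb C^2$ and $(X*b)_i\in\mathbb R^2$ are row vectors. For vectors and matrices put
$$\|X\|_*=\max_k|\hat X(k)|.$$
Then $|X|\le\|X\|_*\le\sqrt n\,|X|$ and $|X*b|\le\|X\|_*|b|$. Let $\mathcal N(E,\mu)$ be the least number of sets of $\|\cdot\|_*$-diameter at most $\mu$ that cover $E$.

Let $(u_k)_{k\in\mathbb Z_n}$ be the real orthonormal Fourier basis, with $\hat u_k$ supported on $\{k,-k\}$. For an even function $r:\mathbb Z_n\to[0,1]$, the matrix $M_r=\sum_kr(k)u_ku_k^\top$ is the Fourier multiplier with symbol $r$. It is symmetric and circulant. Hence, if $h\sim\mathsf N(0,M_r)$, then for every $i$,
$$(X*h)_i\sim\mathsf N(0,X^\top M_rX),\qquad \operatorname{tr}X^\top M_rX=\frac1n\sum_kr(k)|\hat X(k)|^2.\tag{2}$$
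By Parseval's identity, for any fixed $n\times2$ matrix $V$, the standard deviation of $\langle V,X*h\rangle$ satisfies
$$\operatorname{sd}\langle V,X*h\rangle\le|V|\max_k\sqrt{r(k)}\,|\hat X(k)|.\tag{3}$$

We use four standard facts. In them, $p\ge1$.

**(T1) Gaussian concentration** [LT]. Let $b$ be centered Gaussian with covariance at most $\mathrm{Id}$, and let $F$ be $\sigma$-Lipschitz. Then $\|F(b)-\mathbb EF(b)\|_{L^p}\le C\sigma\sqrt p$. For $M$ such functions, $\mathbb E\max_F|F(b)-\mathbb EF(b)|\le C\sigma\sqrt{\log(2M)}$.

**(T2) Dudley's bound** [LT]. Let $(G_Z)_{Z\in E}$ be a finite centered Gaussian process with $\operatorname{sd}G_Z\le\sigma$ and $\operatorname{sd}(G_Z-G_{Z'})\le\beta\|Z-Z'\|_*$. Then
$$\big\|\max_Z|G_Z|\big\|_{L^p}\le C\beta\int_0^\infty\sqrt{\log\mathcal N(E,u)}\,du+C\sigma\sqrt p .$$

**(T3) Maurey–Pisier inequality** [P]. Let $F$ be a Lipschitz $C^1$ map into a finite-dimensional normed space. Let $h,h'$ be independent copies of a centered Gaussian vector. Then
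$$\mathbb E\|F(h)-\mathbb EF(h)\|^p\le(\pi/2)^p\,\mathbb E\|DF(h)h'\|^p.$$

**(T4) Talagrand's inequality** [T]. If $E\subset\mathbb R^n$ is closed and convex and $\mathbb P(\varepsilon\in E)\ge\frac12$, then $\mathbb P(\operatorname{dist}(\varepsilon,E)>\lambda)\le2e^{-\lambda^2/16}$.

## 3. A uniform law for Gaussian convolutions

Let $H\ge1$. Call a union of linear subspaces $\mathcal U\subset\mathbb R^n$ *$H$-regular* if
$$\log\mathcal N\big(\{z\in\mathcal U-\mathcal U:|z|\le1\},\mu\big)\le H/\mu^2\qquad\text{for all }\mu>0.\tag{4}$$
Let $\mathcal X$ be the set of real $n\times2$ matrices whose column span lies in $\mathcal U$. It is closed under right multiplication by $2\times2$ matrices.

**Theorem 4.** Let $\mathcal U$ be $H$-regular, let $t\ge1$, and let $I$ be a fixed set of size $m\ge C_0H(L^2+t)$. Let $\phi:\mathbb R^2\to\mathbb R$ satisfy
$$|\phi(y)-\phi(y')|\le\min\{n|y-y'|,\ 1+|y-y'|\}.\tag{5}$$
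With probability at least $1-e^{-t}$, every $X\in\mathcal X$ with $|X|\le2$ satisfies
$$\Big|\frac1m\sum_{i\in I}\phi((X*g)_i)-\mathbb E\phi((X*g)_0)\Big|\le CL\sqrt{\frac{H(L^2+t)}m}.$$

The Lipschitz constant of $\phi$ may be as large as $n$ without affecting the bound. This is why the discontinuity of the sign function costs no power of $\delta$.

We prove Theorem 4 in Section 4. First we deduce Theorems 1 and 2.

**Lemma 5.**

(a) The set of $s$-sparse vectors is $CsL^2$-regular.

(b) If $\mathcal D$ has $N$ points, then with probability at least $1-\eta$ the set $\mathcal U=\bigcup_{x,y\in\mathcal D}D_\varepsilon\operatorname{span}\{x,y\}$ is $CL^2\log(2N/\eta)$-regular.

*Proof.* Let $B_1$ and $B_*$ be the unit balls of $\ell_1$ and $\|\cdot\|_*$. We first recall Maurey's bound
$$\log\mathcal N(RB_1,\mu)\le CR^2L^2/\mu^2.\tag{6}$$
For $\mu\ge2R$, one set suffices. Otherwise, write $z\in RB_1$ as the mean of a random vector with values in $\{0,\pm Re_j\}$. By Hoeffding's inequality at each frequency, the average of $q$ independent copies has expected $\|\cdot\|_*$-distance at most $CR\sqrt{L/q}$ from $z$. There are at most $(2n+1)^q$ possible averages. Taking $q=\lceil CR^2L/\mu^2\rceil$ proves (6).

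Part (a) follows with $R=\sqrt{2s}$.

For (b), put $s=\log(2N/\eta)$. Choose an orthonormal basis for the span of each quadruple of points of $\mathcal D$. This gives at most $4N^4$ unit vectors $w$. For each of them, Hoeffding's inequality gives $\mathbb E\|D_\varepsilon w\|_*\le C\sqrt L$. So for a suitable $C_2$, the closed convex set
$$E_w=\{v\in\mathbb R^n:\|D_vw\|_*\le C_2\sqrt L\}$$
contains $\varepsilon$ with probability at least $\frac12$. By (T4), with probability at least $1-\eta$ we have $\operatorname{dist}(\varepsilon,E_w)\le8\sqrt s$ for every $w$.

Since $\|D_vw\|_1\le|v|$, on this event $D_\varepsilon w\in8\sqrt sB_1+C_2\sqrt LB_*$ for every $w$. A vector of norm at most $1$ in one of the spans has basis coefficients of $\ell_1$-norm at most $2$. Thus the set in (4) lies in
$$16\sqrt s\,B_1+2C_2\sqrt L\,B_*.$$
For $\mu\ge8C_2\sqrt L$, the required bound now follows from (6).

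For smaller $\mu$, use that the set in (4) lies in $N^4$ Euclidean unit balls of dimension at most $4$. The volumetric estimate bounds its logarithmic covering number by
$$4\log N+4\log(1+4\sqrt n/\mu)\le C(s+L+\mu^{-2})\le CsL^2/\mu^2.\qquad\square$$

**Proof of Theorems 1 and 2.** Let $\mathcal U$ be $H$-regular and suppose
$$m\ge C\delta^{-2}HL^2\big(L^2+\log(1/\eta)\big).$$
Put $E=\{v\in\mathbb R^2:\operatorname{sgn}v_1\ne\operatorname{sgn}v_2\}$ and
$$\phi_-(v)=\min\{1,n\operatorname{dist}(v,E^c)\},\qquad \phi_+(v)=(1-n\operatorname{dist}(v,E))_+ .$$
These functions satisfy (5), and $\phi_-\le1_E\le\phi_+$. They agree unless $\min(|v_1|,|v_2|)\le1/n$. For a random vector with standard normal marginals, this has probability at most $2/n\le\delta/2$.

Apply Theorem 4 with $t=\log(3/\eta)$ to $\phi_-$, $\phi_+$ and $v\mapsto|v_1|$. If $X=(x,y)$ has unit columns, rotation invariance gives $\mathbb P((X*g)_0\in E)=d(x,y)$. So with probability at least $1-\eta$, the matrix $B=R_IC_g$ has two properties:

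- $|d_H(f_B(x),f_B(y))-d(x,y)|\le\delta$ for all unit $x,y$ with $\operatorname{span}\{x,y\}\subset\mathcal U$;
- the inequality in (1) holds for all $x\in\mathcal U$.

Taking $\mathcal U$ to be the $2s$-sparse vectors proves Theorem 2. For Theorem 1(a), condition on $\varepsilon$ and use Lemma 5(b), with $\eta/2$ in both steps. Here we use that $D_\varepsilon$ preserves angles.

For Theorem 1(b), apply part (a) with all $n$ rows, accuracy $\delta/4$ and failure probability $\eta/2$. Condition on $g$ and $\varepsilon$. By Hoeffding's inequality for sampling without replacement [H], restricting to $I$ changes the normalized Hamming distance of a given pair by more than $3\delta/4$ with probability at most $2e^{-2m(3\delta/4)^2}$. The sum over all pairs is at most $N^2e^{-m\delta^2}\le\eta/2$. $\square$

## 4. Proof of Theorem 4

Put
$$Q=C_0H(L^2+t),\qquad\Delta=\sqrt{Q/m},\qquad\tau=n^{-3}.$$
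The constant $C_0\ge4$ is chosen in Section 4.4, and the constants before that point do not depend on it. Note that $4HL^2\le Q\le m\le n$.

At $\mu^2=2H$, condition (4) forces the covering number to equal one. Hence
$$\|Z\|_*^2\le2H|Z|^2\qquad(Z\in\mathcal X).\tag{7}$$

### 4.1. Matrices that are large on few frequencies

For $\Omega\subset\mathbb Z_n$ define
$$\mathcal Z(\Omega)=\Big\{Z\in\mathcal X:\ |Z|\le n^5,\ \ \frac1n\sum_{k\notin\Omega}|\hat Z(k)|^2\le8\Big\}.$$

**Lemma 6.** Let $K\ge\frac12$ and $|\Omega|\le128n/K$. Then $\mathcal Z(\Omega)$ has a partition $\mathcal P(\Omega,K)$ into at most $\exp(CHL/K)$ cells such that every cell $P$ satisfies
$$\operatorname{diam}_*P\le\sqrt K,\qquad\log\mathcal N(P,\mu)\le640H/\mu^2\quad\text{for all }\mu>0.\tag{8}$$

*Proof.* Suppose $E\subset\mathcal X$ has Frobenius diameter at most $\rho$. Translate $E$ by one of its elements and apply (4), rescaled, to each column at scale $\mu/\sqrt2$. This gives
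$$\log\mathcal N(E,\mu)\le4H\rho^2/\mu^2.\tag{9}$$
For $Z,Z'\in\mathcal Z(\Omega)$, Parseval's identity gives
$$|Z-Z'|^2\le\frac{128}K\|Z-Z'\|_*^2+32.\tag{10}$$

Let $\nu\ge\sqrt K$. By (10), a subset of $\mathcal Z(\Omega)$ of $*$-diameter at most $2\nu$ has squared Frobenius diameter at most $544\nu^2/K$. By (9), it splits into at most $\exp(CH/K)$ sets of $*$-diameter at most $\nu$.

The set $\mathcal Z(\Omega)$ has $*$-diameter at most $2n^{11/2}$, so $O(L)$ such halvings reach diameter $\sqrt K$. By (10), each resulting cell has squared Frobenius diameter at most $160$. Now (9) gives (8). $\square$

Fix these partitions, and a representative of each cell, once and for all.

### 4.2. The schedule

Fix $X\in\mathcal X$ with $|X|\le2$. We construct even functions $1=r_0\ge r_1\ge\dots\ge r_J>0$ on $\mathbb Z_n$ and numbers $4H=K_0\ge K_1\ge\dots\ge K_J$. The construction is deterministic and does not involve $g$. The value $r_j(k)$ will be the variance at frequency $k$ still unrevealed after $j$ steps.

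Given $r_j$, put
$$\Sigma_j=X^\top M_{r_j}X+\tau^2\mathrm{Id},\qquad Z_j=X\Sigma_j^{-1/2},$$
$$\ell_j(k)=r_j(k)|\hat Z_j(k)|^2,\qquad\Omega_j=\{k:r_j(k)<1\}.$$
We call $\ell_j(k)$ the leverage of $k$. By (2),
$$\frac1n\sum_k\ell_j(k)=\operatorname{tr}Z_j^\top M_{r_j}Z_j\le2.\tag{11}$$
Also $|Z_j|\le2n^3$, so $Z_j\in\mathcal Z(\Omega_j)$. We maintain the invariant
$$\ell_j\le K_j\ \text{ on }\mathbb Z_n,\qquad\ell_j\ge K_j/64\ \text{ on }\Omega_j.\tag{12}$$
It holds for $j=0$ by (7) and (11).

If $K_j\le\frac12$, stop and set $J=j$. Otherwise, (11) and (12) give $|\Omega_j|\le128n/K_j$. Let $\tilde Z$ be the representative of the cell of $\mathcal P(\Omega_j,K_j)$ that contains $Z_j$. Define the symmetric set
$$S_j=\Big\{k:\sqrt{r_j(k)}\,\big|\widehat{\tilde Z}(k)\big|>\tfrac38\sqrt{K_j}\Big\}.$$
For this definition we need the representative to be accurate to $\sqrt{K_j}/8$, so we use the following refinement. By (8), every cell of $\mathcal P(\Omega,K)$ splits into at most $\exp(CH/K)$ cells of $*$-diameter at most $\sqrt K/8$. **From now on, including in the definition of $S_j$, $\mathcal P(\Omega,K)$ denotes this refined partition with fixed representatives.** Lemma 6 still holds for it.

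Then $\|Z_j-\tilde Z\|_*\le\sqrt{K_j}/8$, and therefore
$$\{\ell_j>K_j/4\}\subset S_j\subset\{\ell_j>K_j/16\}.\tag{13}$$
Set
$$r_{j+1}=\begin{cases}r_j/4&\text{on }S_j,\\ r_j&\text{elsewhere,}\end{cases}\qquad K_{j+1}=\begin{cases}K_j/2&\text{if }\Sigma_{j+1}\succeq\Sigma_j/2,\\ K_j&\text{otherwise.}\end{cases}$$

**Lemma 7.**

(a) The invariant (12) is preserved, and $|\Omega_{j+1}|\le128n/K_j$.

(b) The construction stops with $J\le CL$, and $\Sigma_J\preceq2\tau^2\mathrm{Id}$.

(c) For each $K$, at most $\exp(CHL^2/K)$ pairs $(r,r')$ occur as $(r_j,r_{j+1})$ with $K_j=K$, as $X$ and $j$ vary.

*Proof.* (a) Let $\ell'(k)=r_{j+1}(k)|\hat Z_j(k)|^2$. By (12) and (13), $\ell'\le K_j/4$ everywhere, and $\ell'\ge K_j/64$ on $\Omega_{j+1}=\Omega_j\cup S_j$.

We have $\Sigma_j/4\preceq\Sigma_{j+1}\preceq\Sigma_j$ and $|\hat Z_j(k)|^2=\hat X(k)\Sigma_j^{-1}\hat X(k)^*$. Hence $\ell'\le\ell_{j+1}\le4\ell'$. When $K_{j+1}=K_j/2$, the factor $4$ improves to $2$. This proves (12) for $j+1$. It also shows that $\ell_{j+1}\ge K_j/64$ on $\Omega_{j+1}$, so (11) bounds $|\Omega_{j+1}|$ as claimed.

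(b) Each step either halves $K_j$ or reduces $\det\Sigma_j$ by a factor of at least two. Since $K_0\le4n$ and $\tau^4\le\det\Sigma_j\le25$, there are at most $CL$ steps. At the end, (12) gives $\operatorname{tr}Z_J^\top M_{r_J}Z_J\le\frac12$. Thus $X^\top M_{r_J}X\preceq\Sigma_J/2$, which is equivalent to $\Sigma_J\preceq2\tau^2\mathrm{Id}$.

(c) The functions $r_0,\dots,r_{j+1}$ are determined by $K_0,\dots,K_j$ and the cells chosen in steps $0,\dots,j$. There are at most $2^j$ sequences $(K_i)$. Since $K_i\ge K$ for $i\le j$, each step offers at most $\exp(CHL/K)$ cells. Multiply these counts, sum over $j\le CL$, and use $H/K\ge\frac14$. $\square$

### 4.3. One step

**Lemma 8.** Let $\frac12\le K\le4H$. Let $0\le r'\le r\le1$ be even functions with $|\{r'<1\}|\le128n/K$. Let $a\sim\mathsf N(0,M_{1-r})$ and $h\sim\mathsf N(0,M_{r-r'})$ be independent, and put $b=a+h$.

Let $P$ be a set of $n\times2$ matrices that satisfies (8) and
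$$(r(k)-r'(k))\,|\hat Z(k)|^2\le12K\qquad(Z\in P,\ k\in\mathbb Z_n).\tag{14}$$
Let $\psi\in C^2(\mathbb R^2)$ have first and second derivatives bounded by an absolute constant, and put $F_Z(b)=\frac1m\sum_{i\in I}\psi((Z*b)_i)$. Then
$$\mathbb P\Big(\sup_{Z\in P}|F_Z(b)-\mathbb E_hF_Z(b)|>C\Delta\Big)\le e^{-Q/K}.$$

*Proof.* Put $p=Q/K\ge1$. By Markov's inequality, it suffices to bound the $L^p$ norm of the supremum by $C\Delta$.

*Step 1: a linear estimate.* Define
$$\Lambda(b)=\sup_{W\in P-P}\frac{|R_I(W*b)|}{\sqrt{m/K}\,\|W\|_*+\sqrt Q}.$$
We claim that
$$\|\Lambda(b)\|_{L^p}\le C.\tag{15}$$
The covariance of $b$ is $M_{1-r'}$, whose symbol is supported on at most $128n/K$ frequencies. By (2), every fixed matrix $D$ satisfies
$$\mathbb E|R_I(D*b)|\le\sqrt{128m/K}\,\|D\|_*.\tag{16}$$

Let $\mu_l=2^{-l}\sqrt K$, and let $l_*\le CL$ be the first index with $\mu_{l_*}\le n^{-1/2}$. By (8), there are maps $\pi_l$ on $P-P$ that take at most $\exp(CH/\mu_l^2)$ values and satisfy $\|W-\pi_lW\|_*\le\mu_l$. We choose $\pi_lW=0$ whenever $\|W\|_*\le\mu_l$. The extra value is harmless because $H/\mu_l^2\ge\frac14$. In particular, $\pi_0W=0$.

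At level $l\ge1$ there are at most $\exp(CH/\mu_l^2)$ links $D=\pi_lW-\pi_{l-1}W$, and each has $\|D\|_*\le3\mu_l$. Let $\Xi_l$ be the maximum over these links of
$$\big|\,|R_I(D*b)|-\mathbb E|R_I(D*b)|\,\big|.$$
By (T1), $\mathbb E\Xi_l\le C\sqrt H$.

The level-$l$ link of $W$ vanishes unless $\mu_l<\|W\|_*$. So the $*$-norms of the links of $W$ sum to at most $6\|W\|_*$. Summing the links and using (16), we get
$$|R_I(W*b)|\le C\sqrt{m/K}\,\|W\|_*+\sum_{l=1}^{l_*}\Xi_l+n^{-1/2}|b|.$$
Hence $\mathbb E\Lambda\le C+(CL\sqrt H+1)/\sqrt Q\le C$. The function $\Lambda$ is $\sqrt{K/m}$-Lipschitz, and $\sqrt{pK/m}=\Delta\le1$. So (T1) proves (15).

*Step 2: passing to a net.* Put $\mu=\Delta\sqrt K$, so that $\sqrt{m/K}\,\mu=\sqrt Q$. Let $P_0\subset P$ be a maximal set whose pairwise $*$-distances exceed $\mu$. Then $|P_0|\le\mathcal N(P,\mu)$. If $Z,Z'\in P$ and $\|Z-Z'\|_*\le\mu$, then
$$|F_Z(b)-F_{Z'}(b)|\le\frac C{\sqrt m}|R_I((Z-Z')*b)|\le C\Delta\Lambda(b).$$
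Replacing $P$ by $P_0$ therefore changes the supremum by at most $C\Delta(\Lambda+\mathbb E_h\Lambda)$. By (15), this has $L^p$ norm at most $C\Delta$.

*Step 3: the net.* Let $V_Z$ be the $n\times2$ matrix whose $i$-th row is $\nabla\psi((Z*b)_i)$ for $i\in I$, and zero otherwise. Let $h'$ be a copy of $h$ independent of $(a,h)$. Applying (T3) conditionally on $a$ gives
$$\Big\|\max_{Z\in P_0}|F_Z(b)-\mathbb E_hF_Z(b)|\Big\|_{L^p}\le\frac\pi2\Big\|\max_{Z\in P_0}|G_Z|\Big\|_{L^p},\qquad G_Z=\frac1m\langle V_Z,Z*h'\rangle .$$
Given $b$, the process $(G_Z)$ is centered Gaussian. Since $|V_Z|\le C\sqrt m$, (3) and (14) give $\operatorname{sd}G_Z\le C\sqrt{K/m}$.

Let $Z\ne Z'$ lie in $P_0$ and put $W=Z-Z'$. Because $\|W\|_*>\mu$,
$$|V_Z-V_{Z'}|\le C|R_I(W*b)|\le C\Lambda\sqrt{m/K}\,\|W\|_*.$$
Write
$$m(G_Z-G_{Z'})=\langle V_Z,W*h'\rangle+\langle V_Z-V_{Z'},Z'*h'\rangle .$$
By (3) and (14),
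$$\operatorname{sd}(G_Z-G_{Z'})\le C(1+\Lambda)\,\|W\|_*/\sqrt m .$$
By (8), the entropy integral satisfies
$$\int_0^\infty\sqrt{\log\mathcal N(P_0,u)}\,du\le C\sqrt H\int_0^{\sqrt K}\frac{du}{\max(u,\mu)}=C\sqrt H\Big(1+\log\frac1\Delta\Big)\le C\sqrt Q.$$
So (T2) bounds the conditional $L^p$ norm of $\max_Z|G_Z|$ by $C(1+\Lambda)\Delta$. Integrating over $b$ and using (15) completes the proof. $\square$

### 4.4. Summing the steps

**A common probability space.** Let $(\beta_k)_{k\in\mathbb Z_n}$ be independent standard Brownian motions. For even $r:\mathbb Z_n\to[0,1]$ put
$$g^{r}=\sum_k\beta_k(1-r(k))\,u_k.$$
We realize $g$ as $g^0$, and note that $g^1=0$. For fixed $r'\le r$, the vectors $a=g^r$ and $h=g^{r'}-g^r$ have the joint law required in Lemma 8.

**Smoothed test functions.** Let $\xi$ be a standard Gaussian row vector in $\mathbb R^2$. Let $\mathcal T$ be the set of $2\times2$ matrices with entries in $(\tau/2)\mathbb Z$ and operator norm at most $3$. Then $|\mathcal T|\le n^C$. For $T\in\mathcal T$ put
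$$\psi_T(y)=\mathbb E\phi((y+\xi)T).$$
Differentiating the Gaussian density gives
$$\nabla\psi_T(y)=\mathbb E[\xi\,\omega],\qquad\nabla^2\psi_T(y)=\mathbb E[(\xi^\top\xi-\mathrm{Id})\,\omega],$$
where $\omega=\phi((y+\xi)T)-\phi(yT)$. By (5), $|\omega|\le1+3|\xi|$. Both derivatives are therefore bounded by an absolute constant.

**The good event.** A *configuration* consists of:

- a value $K=4H2^{-i}>\frac12$, with $i\ge0$ an integer;
- a pair $(r,r')$ counted in Lemma 7(c) for this $K$;
- a matrix $T\in\mathcal T$;
- a cell of $\mathcal P(\{r'<1\},K)$.

The last partition is defined, by Lemma 7(a). By Lemmas 6 and 7, there are at most $\exp(C_1HL^2/K)$ configurations for each $K$.

For each configuration, apply Lemma 8 with $\psi=\psi_T$, taking for $P$ the members of the cell that satisfy (14). If $C_0$ is large enough, the total failure probability is at most
$$\sum_K\exp\Big(\frac{C_1HL^2-Q}K\Big)\le\sum_{i\ge0}\exp\big(-2^{i-2}(C_0-C_1)(L^2+t)\big)\le\tfrac12e^{-t}.$$
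A Gaussian union bound also shows that, with probability at least $1-\frac12e^{-t}$,
$$|\beta_k(1)-\beta_k(1-4^{-l})|\le C2^{-l}\sqrt{L+t}\tag{17}$$
for all $k$ and all integers $l\ge0$ up to the bound on $J$ in Lemma 7(b). We work on the intersection of these events, which does not depend on $X$.

**Telescoping.** Fix $X\in\mathcal X$ with $|X|\le2$, together with its schedule. Write $\phi_\Sigma(y)=\mathbb E\phi(y+\xi\Sigma^{1/2})$ and
$$\Phi_j=\frac1m\sum_{i\in I}\phi_{\Sigma_j}\big((X*g^{r_j})_i\big).$$
Fix $j<J$, and let $a=g^{r_j}$, $b=g^{r_{j+1}}$ and $h=b-a$. By (2), each row of $X*h$ has covariance $\Sigma_j-\Sigma_{j+1}$. Hence
$$\Phi_j=\mathbb E_h\Phi_{j+1}.\tag{18}$$

Round the entries of $\Sigma_{j+1}^{1/2}$ to obtain $T\in\mathcal T$ with $\|T-\Sigma_{j+1}^{1/2}\|\le\tau/2$. Since $\Sigma_{j+1}\succeq\tau^2\mathrm{Id}$, the matrix $T$ is invertible and $\|\Sigma_{j+1}^{1/2}T^{-1}\|\le2$. Put
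$$Z=XT^{-1}=Z_{j+1}\Sigma_{j+1}^{1/2}T^{-1}.$$
Then $|Z|\le4n^3$ and $r_{j+1}|\hat Z|^2\le4\ell_{j+1}$. By (11), $Z\in\mathcal Z(\Omega_{j+1})$. Since $r_j-r_{j+1}\le3r_{j+1}$, the invariant (12) shows that $Z$ satisfies (14) with $K=K_j$.

So $Z$ is covered by one of the configurations. With $\psi=\psi_T$, we get
$$|F_Z(b)-\mathbb E_hF_Z(b)|\le C\Delta .$$
By (5), $|\psi_T(yT^{-1})-\phi_{\Sigma_{j+1}}(y)|\le n\tau$ for every $y$. Together with (18), this gives
$$|\Phi_{j+1}-\Phi_j|\le C\Delta+2n\tau.\tag{19}$$

**The endpoints.** We have $\Phi_0=\mathbb E\phi((X*g)_0+\tau\xi)$, which is within $2n\tau$ of $\mathbb E\phi((X*g)_0)$.

At the other end, Lemma 7(b) gives $|\phi_{\Sigma_J}-\phi|\le2n\tau$ and $\operatorname{tr}X^\top M_{r_J}X\le2\tau^2$. Each $r_J(k)$ equals $4^{-l}$ for some $l\le J$. So (17) and (2) give
$$|X*(g-g^{r_J})|^2=\sum_k|\hat X(k)|^2\big(\beta_k(1)-\beta_k(1-r_J(k))\big)^2\le C(L+t)\,n\tau^2\le Cn^2\tau^2.$$
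Since $\phi$ is $n$-Lipschitz, $\Phi_J$ is within $Cn^2\tau=C/n$ of $\frac1m\sum_{i\in I}\phi((X*g)_i)$.

Finally, sum (19) over the $J\le CL$ steps. Since $\Delta\ge n^{-1/2}$, the total error is at most $CL\Delta$. This proves Theorem 4. $\square$

## 5. Proof of Theorem 3

We use a classical Hermite argument going back to Gebelein; see [A]. Let $Y,Y'$ be jointly Gaussian, each standard in $\mathbb R^2$, with cross-covariance $R$. If $\chi$ is square-integrable and almost everywhere even, then
$$|\operatorname{Cov}(\chi(Y),\chi(Y'))|\le\|R\|^2\operatorname{Var}\chi(Y).\tag{20}$$
To see this, change orthonormal bases for $Y$ and $Y'$ separately so that $R=\operatorname{diag}(\rho_1,\rho_2)$. Let $c_\alpha$ and $c'_\alpha$ be the orthonormal Hermite coefficients of $\chi-\mathbb E\chi$ in the two bases. The covariance equals $\sum_\alpha c_\alpha c'_\alpha\rho_1^{\alpha_1}\rho_2^{\alpha_2}$. Terms of degree $0$ and $1$ vanish, so Cauchy–Schwarz gives (20).

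Let $U$ be an $n\times2$ matrix with orthonormal columns whose span contains $x$ and $y$. Denote its rows by $U_l$ and put $w_l=|U_l|^2$, so that $\sum_lw_l=2$.

Given $\varepsilon$, each $Y_i=((D_\varepsilon U)*g)_i$ is standard Gaussian in $\mathbb R^2$. The indicator that the two codes differ at $i$ equals $\chi(Y_i)$, for one fixed, almost everywhere even function $\chi$ with mean $\theta$. The conditional cross-covariance of $Y_i$ and $Y_{i+k}$ is
$$R_k=\sum_l\varepsilon_l\varepsilon_{l+k}\,U_l^\top U_{l+k}.$$
If $2k\ne0$ in $\mathbb Z_n$, the products $\varepsilon_l\varepsilon_{l+k}$ are orthonormal, so $\mathbb E|R_k|^2=\sum_lw_lw_{l+k}$. If $k=n/2$, each product occurs twice, so
$$\mathbb E|R_k|^2\le2\sum_lw_lw_{l+k}\le\sum_lw_lw_{l+k}+\sum_lw_l^2 .$$
Therefore $\sum_{k\ne0}\mathbb E|R_k|^2\le(\sum_lw_l)^2=4$.

The conditional mean of $d_H$ equals $\theta$ for every $\varepsilon$. So (20) gives
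$$\operatorname{Var}d_H\le\frac{\theta(1-\theta)}{m^2}\Big(m+\sum_{i\in I}\sum_{k\ne0}\mathbb E|R_k|^2\Big)\le\frac{5\theta(1-\theta)}m.$$
The mean does not depend on $I$ either, so the bound also holds for any independent random $I$ of size $m$. $\square$

## 6. Limits to further improvement

**Proposition 9.** Let $k\mid m\mid n$ with $k<m$, and let $I$ be the subgroup of $\mathbb Z_n$ of order $m$. There is a set of $N=2^kn/k$ unit vectors such that, with probability at least $1-(1-2^{-m/k})^{n/m}$, two orthogonal members have the same image under $f_A$.

*Proof.* Let $G\subset I$ be the subgroup of order $k$. Take all vectors with entries $\pm k^{-1/2}$ on one coset of $G$ and zero elsewhere. For every $\varepsilon$, this set contains the vectors $x_c=k^{-1/2}D_\varepsilon1_{c+G}$. The entry $(Ax_c)_i$ is $k^{-1/2}$ times the sum of $g$ over $i-c+G$.

Each coset of $I$ consists of $m/k$ cosets of $G$. The corresponding sums of $g$ are all positive with probability $2^{-m/k}$, independently for the $n/m$ cosets of $I$.

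Suppose this happens for $I-c$. Choose $c'\in c+I$ with $c'\notin c+G$. Then $x_c$ and $x_{c'}$ are orthogonal, and both are mapped to $(1,\dots,1)$. $\square$

For $\delta<\frac12$ this has three consequences.

1. Take $m=2^{2^a}$, $n=m^2$ and $k=m/\log_2m$. Then $m\asymp\log N\log n$, yet the embedding fails with probability at least $1-1/e$. So Theorem 1(a) needs at least one factor $\log n$, and the optimal bit count in (b) cannot hold for every fixed $I$.
2. Take $m=n$ and $k\ge\log n$, so that $\log N\asymp k$. The embedding fails with probability at least $2^{-n/k}$, and the collision persists under any subsampling. So a condition $n\gtrsim\log N\log(1/\eta)$ is necessary in Theorem 1(b).
3. Take $m=n=k^2$ and the two fixed vectors $k^{-1/2}1_G$ and $k^{-1/2}1_{1+G}$. With probability $2^{-3k}$, the $2k$ relevant signs and the $k$ coset sums are all positive. So this single pair fails with probability at least $2^{-3\sqrt n}$.
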